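\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ddt}{\frac{d}{dt}}

\title[Non-collapsed steady Ricci solitons on line bundles]{A short construction of Chi's non-collapsed steady Ricci solitons on complex line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Chi. The line bundle $\mathcal{O}(k)$ over $\mathbb{CP}^{2m+1}$ carries infinitely many asymptotically paraboloidal steady Ricci solitons if $k\geq 3$, and an asymptotically conical Ricci-flat metric if $3\leq k\leq 2m+1$, all with the Jensen $\mathbb{S}^{4m+3}/\mathbb{Z}_k$ as base. One monotone energy confines the shape of the principal orbits and makes it converge, and l'H\^opital's rule identifies the limit. A final section recovers Chi's collapsed and expanding families.
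\end{abstract}

\maketitle

\section{Introduction}

Steady Ricci solitons are expected to model Type II singularities of the Ricci flow. By Perelman's work \cite{Per}, only the non-collapsed ones can arise from a finite-time singularity on a closed manifold.

Many steady solitons live on line bundles $\mathcal{O}(k)$ over $\mathbb{CP}^{N-1}$. The $U(N)$-invariant examples include the Ricci-flat metrics of \cite{BB,PP}, the K\"ahler solitons of \cite{Cao}, and the non-K\"ahler families of \cite{App,Sto,Win1}. For $k>N$, Appleton \cite{App} found a non-collapsed one by a shooting argument. Its uniqueness within his ansatz was proved recently in \cite{DeW,Law}, and in dimension four in \cite{RT}. Chi \cite{Chi} took $N=2m+2$ and allowed the base to be squashed, which produces infinitely many non-collapsed solitons on each $\mathcal{O}(k)$ with $k\geq 3$. We give an elementary proof of his result.

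Fix $m\geq 1$ and put $n=4m+3$. The fibrations $\mathbb{S}^{4m+3}/\mathbb{Z}_k\to\mathbb{CP}^{2m+1}\to\mathbb{HP}^m$ split the unit round metric as $Q_1+Q_2+Q_3$. The three terms belong to the circle fiber, the $\mathbb{S}^2$-fiber and $\mathbb{HP}^m$, and have ranks $(d_1,d_2,d_3)=(1,2,4m)$. We seek $Sp(m+1)U(1)$-invariant solutions of $\mathrm{Ric}+\nabla^2f+\frac{\epsilon}{2}g=0$ on $\mathcal{O}(k)$ of the form
\begin{equation}\label{ansatz}
g=dt^2+g_t,\qquad g_t=a(t)^2Q_1+b(t)^2Q_2+\lambda^{-1}c(t)^2Q_3,\qquad f=f(t),
\end{equation}
normalized by $b(0)=c(0)=1$. Thus $\lambda$ measures the squashing of the zero section. For $\lambda\in(0,1]$ and $\kappa,\epsilon\geq0$, Section 3 provides a solution $g(\lambda,\kappa,\epsilon)$ near the zero section with $\ddot f(0)=-\kappa^2/2$. It depends continuously on the parameters, and it is Einstein exactly when $\kappa=0$.

We call $g$ \emph{asymptotically conical} (AC) if $t^{-2}g_t$ converges to a metric as $t\to\infty$, and \emph{asymptotically paraboloidal} (AP) if $t^{-1}g_t$ does. The limit, up to scale, is the \emph{base}. These are the asymptotics established in \cite[Section 5]{Chi}. The Jensen metric is the Einstein metric $g_J=Q_1+Q_2+(2m+3)Q_3$. The following statement contains Chi's main result, \cite[Theorem 1.4]{Chi}.

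\begin{theorem}\label{main}
For each $k\geq3$ there is a $\lambda_k\in(0,1]$ with the following properties.
\begin{enumerate}
\item For every $\lambda\in(0,\lambda_k)$ there is a $\kappa\in(0,2k]$ such that $g(\lambda,\kappa,0)$ is a complete AP steady Ricci soliton on $\mathcal{O}(k)$ with base $(\mathbb{S}^{4m+3}/\mathbb{Z}_k,g_J)$. These solitons represent uncountably many homothety classes.
\item If $k\leq 2m+1$, then $\lambda_k<1$, and $g(\lambda_k,0,0)$ is a complete AC Ricci-flat metric on $\mathcal{O}(k)$ with the same base.
\end{enumerate}
\end{theorem}

The other existence results of that paper, \cite[Theorems 1.1--1.3]{Chi}, follow with a little more work. We call $g$ \emph{asymptotically locally conical} (ALC) if $a$ has a finite positive limit and $t^{-2}(g_t-a^2Q_1)$ converges to a metric on $\mathbb{CP}^{2m+1}$, again called the base. With $t^{-1}$ in place of $t^{-2}$, it is \emph{asymptotically cigar-paraboloidal} (ACP). It is \emph{asymptotically hyperbolic} (AH) if $e^{-\sigma t}g_t$ converges to a metric for some $\sigma>0$.

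\begin{theorem}\label{rest}
Let $\lambda\in(0,1)$.
\begin{enumerate}
\item If $k\in\{1,2\}$, every $g(\lambda,\kappa,\epsilon)$ is complete. The metric $g(\lambda,\kappa,0)$ is ALC for $\kappa=0$ and ACP for $\kappa>0$. Its base is the non-K\"ahler Einstein metric $Q_2+(m+1)Q_3$.
\item If $k\geq3$, there are $0\leq\alpha\leq\beta\leq2k$ such that $g(\lambda,\kappa,0)$ is complete for $\kappa\geq\alpha$, and $g(\lambda,\kappa,\epsilon)$ is complete for $\kappa\geq\beta$ and all $\epsilon\geq0$. The metric $g(\lambda,\alpha,0)$ is AP with base $g_J$ if $\alpha>0$, and is AC or ALC if $\alpha=0$.
\item The complete metrics above with $\epsilon>0$ are AC if $\kappa>0$ and AH if $\kappa=0$.
\end{enumerate}
\end{theorem}

The shooting scheme is not new. Following the ratio $a/b$ is Appleton's idea. The three alternatives in Lemma \ref{tri} and the use of the limiting cases $\lambda=0,1$ are taken from \cite{Chi}. What changes is the analysis, as Table \ref{tab} shows. We do not compactify the phase space, and we quote only the form of the equations and the usual smoothness conditions.

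\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|l}
Step & In \cite{Chi} & Here\\
\hline\hline
Local solutions & center manifold analysis & a contraction\\
Confining the squashing & barrier from \cite[Prop.~3.2]{Chi2} & the energy $E$\\
Excluding the round base & Props.~5.3, 5.9 & the energy $E$\\
Convergence of the orbits & Props.~5.1, 5.8, using \cite{Chi2,Win1} & the energy $E$\\
Limits and growth rates & Prop.~5.1 and \cite[Lemma~4.8]{Chi2} & l'H\^opital's rule\\
Large $\kappa$ & Props.~4.7, 4.8, Lemma~4.9 & comparison with the cigar\\
The cases $\lambda=0,1$ & Props.~4.3, 4.6 & a first integral\\
\hline
\end{tabular}
\medskip
\caption{The steps in the proof of Theorem \ref{main}.}\label{tab}
\end{table}

The main new ingredient is the energy $E$ of Lemma \ref{energy}. It is in the spirit of B\"ohm's Lyapunov function \cite{Boh,DHW}, but it is built from the equation for $b/c$ alone. Lemma \ref{cigar} is an explicit version of estimates in \cite{App,Win2}. The first integral in Proposition \ref{ends} is the one behind the explicit metrics of \cite{BB,PP}.

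Sections 2 and 3 set up the equations and solve them near the zero section. Section 4 contains the shooting argument, and Section 5 finds the asymptotics and proves Theorem \ref{main}. For that theorem the reader may set $\epsilon=0$ throughout and omit Section 6, which proves Theorem \ref{rest}.

\section{Cohomogeneity one equation}

Put
\[
(x_1,x_2,x_3)=\Big(\frac{\dot a}{a},\frac{\dot b}{b},\frac{\dot c}{c}\Big),\qquad \xi=\sum d_ix_i-\dot f,\qquad u=\frac ab,\qquad v=\frac{\lambda b^2}{c^2}.
\]
Then $g_t=b^2(u^2Q_1+Q_2+v^{-1}Q_3)$, so $(u,v)$ is the shape of the orbit. The Ricci eigenvalues $r_i$ and the scalar curvature $r_s=\sum d_ir_i$ of $g_t$ are given by
\begin{equation}\label{ric}
\begin{aligned}
b^2r_1&=2u^2+4mu^2v^2, & b^2r_3&=(4m+8)v-(4+2u^2)v^2,\\
b^2r_2&=4-2u^2+4mv^2, & b^2r_s&=8-2u^2+4mv\big(4m+8-(2+u^2)v\big).
\end{aligned}
\end{equation}
Differentiation gives $\dot r_s=-2\sum d_ir_ix_i$. The soliton equation for \eqref{ansatz} is the system
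\begin{equation}\label{sol}
\dot x_i+\xi x_i=r_i+\frac\epsilon2,\qquad \dot\xi=\frac\epsilon2-\sum d_ix_i^2;
\end{equation}
see \cite{DW} and \cite[(2.2)]{Chi}. These equations also make sense for $\lambda=0$, and we allow that value.

We replace the unknown $f$ by the weighted volume $\Omega=ab^2c^{4m}e^{-f}$, so that $\xi=\dot\Omega/\Omega$. The problem we solve is
\begin{gather}
\ddt(\Omega x_i)=\Omega\Big(r_i+\frac\epsilon2\Big),\qquad \ddot\Omega=\Omega\Big(r_s+\frac{n\epsilon}2+\kappa^2-\epsilon f\Big),\label{sys}\\
a=\Omega=0,\quad \dot a=\dot\Omega=k,\quad b=c=1,\quad \dot b=\dot c=0\qquad\text{at }t=0.\label{init}
\end{gather}
At $t=0$ we have $f=0$ and $(\Omega x_1,\Omega x_2,\Omega x_3)=(k,0,0)$. Every solution satisfies the conservation law
\begin{equation}\label{cons}
\xi^2=\sum d_ix_i^2+r_s+\frac{(n-1)\epsilon}2+\kappa^2-\epsilon f.
\end{equation}
Indeed, $\Omega^2$ times the difference of the two sides vanishes at $t=0$, and it is constant by \eqref{sys} and the formula for $\dot r_s$. Since $\dot\xi=\ddot\Omega/\Omega-\xi^2$, the equations \eqref{sol} follow. From $\Omega\dot f=\sum d_i\Omega x_i-\dot\Omega$ we also get
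\begin{equation}\label{pot}
\Omega\dot f=\int_0^t\Omega\,(\epsilon f-\kappa^2).
\end{equation}

Differences of the equations govern the shape. For $u$ we have
\begin{equation}\label{ueq}
\ddt\Big(\Omega\frac{\dot u}{u}\Big)=\Omega(r_1-r_2)=-\frac{4\Omega}{b^2}(1-u^2)(1+mv^2).
\end{equation}
For $v$, put $y=b(x_2-x_3)$ and $p=b^2(r_2-r_3)$. Then
\begin{equation}\label{veq}
b\dot v=2vy,\qquad b\dot y=p-b(\xi-x_2)y,
\end{equation}
and
\begin{equation}\label{p}
\begin{split}
p(u,v)&=4(1-v)(1-2v)-2u^2(1-v^2)-4(m-1)v(1-v)\\
&=2(1-v)\big(2-u^2-(2m+2+u^2)v\big).
\end{split}
\end{equation}
We view \eqref{veq} as a damped oscillator with force $p$. For $j=1,2$ it gives
\begin{equation}\label{kin}
\ddt(v^jy^2)=v^{j-1}p\,\dot v-2v^jy^2\big(\xi-(j+1)x_2+jx_3\big).
\end{equation}

\section{Local analysis}

Local existence for $\lambda>0$ is a special case of \cite{Buz}. We need continuity down to $\lambda=0$, so we give a direct proof. Let $\mathcal{P}=[0,1]\times[0,\infty)^2$ be the set of parameters $(\lambda,\kappa,\epsilon)$.

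\begin{proposition}\label{local}
For each parameter in $\mathcal{P}$, the problem \eqref{sys}--\eqref{init} has an analytic solution with $a,\Omega$ odd and $b,c,f$ even. If it exists on $[0,t_1]$, then so do the solutions for nearby parameters, and they vary continuously in $C^1[0,t_1]$. If $\lambda\in\{0,1\}$, then $v\equiv\lambda$.
\end{proposition}

\begin{proof}
Write $\Omega=kt(1+w_0)$, $a=kte^{w_1}$, $b=e^{w_2}$, $c=e^{w_3}$. Write the right-hand sides in \eqref{sys} as $kt\,h_i$ and $kt\,h_0$. The functions $h_0,\dots,h_3$ are holomorphic in $(t^2,w)$ for $|w_0|<1$, and polynomial in the parameters. With
\[
I_i=\frac1t\int_0^t s\,h_i\,ds,\qquad J=\frac1t\int_0^t(t-s)s\,h_0\,ds,
\]
the problem becomes the fixed point equation
\[
w_0=J,\qquad w_1=\int_0^t\frac{I_1-J/s}{1+w_0}\,ds,\qquad w_i=\int_0^t\frac{I_i}{1+w_0}\,ds\quad(i=2,3).
\]
Consider quadruples $w$ of even holomorphic functions on $|t|<\delta$ that are real on the real axis and bounded by $\frac12$. In the supremum norm, the right-hand side has size and Lipschitz constant $O(\delta^2)$, locally uniformly in the parameters. For small $\delta$ it is therefore a contraction of this set, and its fixed point is continuous in the parameters. Cauchy's estimates and the theory of regular ODEs on $t>0$ give the stated dependence.

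If $\lambda=1$, the contraction preserves the condition $w_2=w_3$, because $p(u,1)=0$. Hence $v\equiv1$. The case $\lambda=0$ is trivial.
\end{proof}

We always take this solution on its maximal interval. The parities and $\dot a(0)=k$ are the usual conditions for $g$ and $f$ to be smooth at the zero section of $\mathcal{O}(k)$. For $\lambda>0$ this defines $g(\lambda,\kappa,\epsilon)$, which is complete if the solution exists on $[0,\infty)$.

If $\kappa>0$, then \eqref{pot} gives $\ddot f(0)=-\kappa^2/2$ and $\dot f<0$ for $t>0$. The metric is then not Einstein, since $\nabla^2f$ has rank two along the zero section. If $\kappa=0$, then \eqref{pot} forces the analytic function $f$ to vanish to infinite order, so $f\equiv0$. In all cases $f\leq0$ and $\dot f\leq0$.

\section{Global analysis}

\begin{lemma}\label{basic}
Suppose the solution exists and has $u,v\leq1$ on $[0,t_0)$. Then $x_1,x_2>0$ and $x_3\geq0$ on $(0,t_0)$. If $t_0<\infty$, the solution extends beyond $t_0$. If $t_0=\infty$ and $\epsilon=0$, then $b\to\infty$.
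\end{lemma}

\begin{proof}
By \eqref{ric}, $r_1,r_3\geq0$ and $r_2\geq2/b^2$, so \eqref{sys} gives the signs. Now $\xi=\sum d_ix_i-\dot f$ is a sum of nonnegative terms, and $\dot\xi\leq\epsilon/2$. If $t_0<\infty$, it follows that $\log a,\log b,\log c,f$ have bounded derivatives near $t_0$, so the solution extends.

Let $t_0=\infty$ and $\epsilon=0$. If $b$ were bounded, we would have $\dot x_2\geq\delta-\xi(1)x_2$ for $t\geq1$ and some $\delta>0$. Then $\liminf x_2>0$, and $b$ would be unbounded after all.
\end{proof}

We have $u(0)=0$ and $\dot u(0)=k$. Let $[0,T)$ be the largest interval on which the solution exists with $u<1$ and $\dot u>0$.

\subsection{The energy}
Define $E=W(u,v)-v^2y^2$, where
\[
W(u,v)=(1-v)^2\Big(2v^2+\frac{u^2}{2}(1+v)^2+\frac{m-1}{3}(1+2v+3v^2)\Big).
\]
Comparing term by term with the first line of \eqref{p} shows that $\partial_vW=vp$. The weight $v^2$ in $E$ is chosen so that the potential $W$ and the damping term in \eqref{kin} are both nonnegative.

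\begin{lemma}\label{energy}
Let $0<\lambda<1$. Then $\sup_{[0,T)}v<1$, and on $(0,T)$ we have
\begin{equation}\label{mono}
\dot E\geq2x_3(W-E)\geq0.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{kin} with $j=2$,
\[
\dot E=u(1-v^2)^2\,\dot u+2v^2y^2\Big(\frac{\dot u}{u}+(4m+2)x_3-\dot f\Big).
\]
With Lemma \ref{basic}, this proves \eqref{mono} for as long as $t<T$ and $v$ has not reached $1$. During that time
\[
W(1,v)\geq W(u,v)\geq E\geq E(0)=W(0,\lambda)>0.
\]
Since $W(1,1)=0$, the function $v$ stays below a constant smaller than $1$. So it never reaches $1$ on $[0,T)$.
\end{proof}

\subsection{Shooting}
Define three subsets of $\mathcal{P}$:
\begin{align*}
\cA&=\{\text{for some $t_1$, $u<1$ on $[0,t_1]$ and $\dot u(t_1)<0$}\},\\
\cB&=\{T=\infty\},\\
\cC&=\{\text{for some $t_1$, $\dot u>0$ on $[0,t_1]$ and $u(t_1)>1$}\}.
\end{align*}

\begin{lemma}\label{tri}
These sets partition $\mathcal{P}$, and $\cA$ and $\cC$ are open in $\mathcal{P}$. In particular, $\overline{\cC}\setminus\cC\subset\cB$.
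\end{lemma}

\begin{proof}
The sets are disjoint by definition, and openness follows from Proposition \ref{local}. Suppose $T<\infty$. We have $v\leq1$ on $[0,T)$, by Lemma \ref{energy} or because $v\equiv\lambda$. So the solution extends beyond $T$, and $u(T)=1$ or $\dot u(T)=0$. These cannot both hold, since uniqueness for \eqref{ueq}, read as an equation for $u$, would give $u\equiv1$. If $u(T)=1$ and $\dot u(T)>0$, the parameter is in $\cC$. If $u(T)<1$ and $\dot u(T)=0$, then $\ddot u(T)<0$ by \eqref{ueq}, and the parameter is in $\cA$.
\end{proof}

\begin{lemma}\label{cigar}
Every parameter in $\cC$ has $\kappa<2k$.
\end{lemma}

\begin{proof}
Let $\kappa>0$. On $(0,T)$ we have $\ddot\Omega\geq\kappa^2\Omega$ by \eqref{sys}, hence $\Omega\geq\frac k\kappa\sinh\kappa t$. By \eqref{ueq}, $\Omega\dot u/u\leq k$. Thus $\dot u/u\leq\kappa/\sinh\kappa t$. Integrating, with $u\sim kt$ at $0$, bounds $u$ by the profile of a cigar:
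\[
u\leq\frac{2k}{\kappa}\tanh\frac{\kappa t}{2}.
\]
For a parameter in $\cC$ we have $u(T)=1$, so $\kappa<2k$.
\end{proof}

\begin{proposition}\label{ends}
If $k\geq3$, then $(0,0,0)\in\cC$. If $k\leq2m+1$, then $(1,0,0)\in\cA$.
\end{proposition}

\begin{proof}
Here $f=0$. If $\lambda=0$, then $x_3=0$, and we put $N=2$. If $\lambda=1$, then $x_3=x_2$, and we put $N=2m+2$. In both cases \eqref{cons} and the equation for $x_2$ read
\begin{equation}\label{two}
2x_1x_2+(2N-3)x_2^2=\frac{2N-u^2}{b^2},\qquad \dot x_2+x_1x_2+(2N-2)x_2^2=\frac{2N-2u^2}{b^2}.
\end{equation}
Their difference says that $\ddt(\dot b/a)=-a/b^3$. Hence $(\dot b/a)^2-b^{-2}$ is a constant $\mu$. The first equation gives $x_2\sim Nt$ at $0$, so $\mu=N^2/k^2-1$. Substituting into the first equation, we obtain
\begin{equation}\label{first}
\dot b^2=u^2+\mu a^2,\qquad 2b\dot b\,\frac{\dot u}{u}=2N(1-u^2)-(2N-1)\mu a^2.
\end{equation}
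Both left-hand sides are positive on $(0,T)$, so $a$ is bounded there whenever $\mu\neq0$. This forces $T<\infty$, since otherwise $a=ub\to\infty$ by Lemma \ref{basic}.

If $k>N$, then $\mu<0$, and \eqref{first} excludes $\dot u(T)=0$. So the parameter is in $\cC$. If $k<N$, then $\mu>0$, and \eqref{first} excludes $u(T)=1$. So the parameter is in $\cA$.
\end{proof}

For $k\geq3$ define, with the convention $\sup\emptyset=0$,
\[
\lambda_k=\sup\{\lambda\mid (\lambda',0,0)\in\cC\text{ for all }\lambda'\in[0,\lambda]\},\qquad
\alpha(\lambda)=\sup\{\kappa\mid(\lambda,\kappa,0)\in\cC\}.
\]

\begin{lemma}\label{shoot}
Let $k\geq3$. Then $\lambda_k>0$, and $0<\alpha(\lambda)\leq2k$ for $\lambda<\lambda_k$. Whenever $\alpha(\lambda)>0$, we have $(\lambda,\alpha(\lambda),0)\in\cB$. If $k\leq2m+1$, then $\lambda_k<1$ and $(\lambda_k,0,0)\in\cB$.
\end{lemma}

\begin{proof}
The inequalities follow from Lemma \ref{cigar}, Proposition \ref{ends} and the openness of $\cA$ and $\cC$. The two points lie in $\overline{\cC}$ by definition. They do not lie in the open set $\cC$, or else the suprema would be larger. By Lemma \ref{tri}, they lie in $\cB$.
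\end{proof}

\section{Asymptotics}

In the next two lemmas we assume that
\begin{equation}\label{H}
\begin{gathered}
\epsilon=0,\quad 0<\lambda<1,\quad\text{the solution exists on $[0,\infty)$},\\
u<1,\quad u\to u_\infty,\quad \sup v<1.
\end{gathered}
\end{equation}
By Lemma \ref{energy}, this holds for each $(\lambda,\kappa,0)\in\cB$ with $0<\lambda<1$.

\begin{lemma}\label{conv}
Assume \eqref{H}. Suppose \eqref{mono} holds for large $t$, where $W$ is any polynomial in $(u,v)$ with $W(u_\infty,\cdot)$ non-constant, and $E$ is any $C^1$ function with $E\leq W$. Then $v$ converges.
\end{lemma}

\begin{proof}
The function $E$ is eventually nondecreasing and is bounded above, so it has a limit $E_\infty$. Suppose $v$ does not converge. Choose a compact interval $I\subset(\liminf v,\limsup v)$ of positive length on which $W(u_\infty,\cdot)\neq E_\infty$. There is a $\delta>0$ such that $W-E\geq\delta$ at all large times with $v\in I$. Since $-\dot v=2v(x_3-x_2)\leq2x_3$, we get $\dot E\geq-\delta\dot v$ at those times. So each late downward crossing of $I$ raises $E$ by at least $\delta|I|$. There are infinitely many such crossings, which contradicts $E\to E_\infty$.
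\end{proof}

We use l'H\^opital's rule in the following form. If $G\to\infty$ and eventually $\dot G>0$, then all limit points of $F/G$ lie between $\liminf\dot F/\dot G$ and $\limsup\dot F/\dot G$.

\begin{lemma}\label{limit}
Assume \eqref{H} and $v\to v_\infty$. Then $(u_\infty,v_\infty)$ is $\big(1,\frac1{2m+3}\big)$ or $\big(0,\frac1{m+1}\big)$. Put $d=n$ in the first case and $d=n-1$ in the second, and let $\rho=\lim b^2r_2\geq2$. Then
\[
\dot b^2\to\frac{\rho}{d-1}\quad\text{if }\kappa=0,\qquad\qquad b\dot b\to\frac\rho\kappa\quad\text{if }\kappa>0.
\]
\end{lemma}

\begin{proof}
By \eqref{ric}, the limits $\ell_i=\lim r_i/r_2$ exist. We have $b\to\infty$ by Lemma \ref{basic}. Also $\Omega x_2\to\infty$, because its derivative is $\Omega r_2\geq2a$. Two applications of l'H\^opital's rule give
\begin{equation}\label{lh}
\frac{x_i}{x_2}=\frac{\Omega x_i}{\Omega x_2}\to\ell_i,\qquad\text{and then}\qquad\frac{\log a}{\log b}\to\ell_1,\quad\frac{\log c}{\log b}\to\ell_3.
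\end{equation}
If $u_\infty=0$, then $\ell_1=0$ by \eqref{ric}. If $u_\infty>0$, then $\ell_1=1$ by \eqref{lh}, and the formula for $r_1-r_2$ in \eqref{ueq} gives $u_\infty=1$.

Next, $c^2\geq\lambda b^2$ gives $\ell_3\geq1$, so $v_\infty>0$ by \eqref{ric}. Then $\ell_3=1$ by \eqref{lh}, which means that $p(u_\infty,v_\infty)=0$. As $v_\infty<1$, formula \eqref{p} gives the stated values.

Let $\kappa=0$. Then $\xi=\sum d_ix_i$. By \eqref{lh}, the conservation law \eqref{cons} becomes
\[
\big(d^2-d+o(1)\big)\dot b^2=b^2r_s\to d\rho.
\]

Let $\kappa>0$. Then $\xi\geq\kappa$ by \eqref{cons}, so $\Omega\to\infty$, and l'H\^opital's rule gives $\lim x_i=\lim r_i/\xi=0$. Hence $\xi\to\kappa$ by \eqref{cons}, and $\Omega/b^2$ eventually increases to infinity. A last application of the rule gives
\[
\lim b\dot b=\lim\frac{\Omega x_2}{\Omega/b^2}=\lim\frac{b^2r_2}{\xi-2x_2}=\frac\rho\kappa.\qedhere
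\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(\lambda,\kappa,0)\in\cB$ with $0<\lambda<1$. The metric is complete. By Lemmas \ref{energy} and \ref{conv}, $v$ converges. Since $u$ increases, we are in the first case of Lemma \ref{limit}. Thus $b^{-2}g_t\to g_J$, and
\begin{equation}\label{asym}
t^{-2}g_t\to\frac{\rho}{n-1}\,g_J\quad\text{if }\kappa=0,\qquad\qquad t^{-1}g_t\to\frac{2\rho}{\kappa}\,g_J\quad\text{if }\kappa>0.
\end{equation}
Lemma \ref{shoot} now supplies the metrics in both parts of the theorem.

It remains to tell the solitons in (1) apart. By \eqref{pot}, their scalar curvature is $-\Delta f=\kappa^2-\dot f^2$, which is maximal exactly on the zero section. So a homothety between two of them restricts to a homothety of the zero sections. The metric $Q_2+\lambda^{-1}Q_3$ of the zero section has Ricci eigenvalues $r_2(0)$ and $r_3(0)$, with the distinct multiplicities $2$ and $4m$. The ratio
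\[
\frac{r_3(0)}{r_2(0)}=\frac{\lambda(m+2-\lambda)}{1+m\lambda^2}
\]
is therefore a homothety invariant. It takes each value at most twice, so there are uncountably many classes.
\end{proof}

\begin{remark}
The solitons in (1) are non-collapsed. Since $x_i=O(1/t)$ and $r_s$ is comparable to $1/t$, the Gauss equation gives $|\mathrm{Rm}|\geq\delta/t$ for large $t$. So a ball of radius $r$, centered on the orbit $t=t_0$, on which $|\mathrm{Rm}|\leq r^{-2}$ has $r=O(\sqrt{1+t_0})$. By \eqref{asym}, such a ball has volume at least a fixed multiple of $r^{n+1}$.
\end{remark}

\section{Collapsed and expanding solitons}

In this section $0<\lambda<1$ and $k\geq1$. The proof of Lemma \ref{energy} stops working once $u$ decreases, so here we adapt two barriers of Chi. Lemma \ref{barrier} tilts his barrier $y\leq2-2v$ from \cite{Chi2}, which keeps $v$ away from $1$. Lemma \ref{small} uses the computation of \cite[Proposition 4.1]{Chi}. Both rest on the following consequence of \eqref{ric} and \eqref{cons}:
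\begin{equation}\label{lower}
b^2\xi^2\geq b^2x_1^2+2\dot b^2+8-2u^2+36v\qquad\text{if }u,v\leq1.
\end{equation}

\subsection{Completeness}

\begin{lemma}\label{barrier}
For a parameter outside $\cC$, the solution exists on $[0,\infty)$, with $u<1$ and $v\leq\max(\lambda,\frac23)$.
\end{lemma}

\begin{proof}
For a parameter in $\cA$, equation \eqref{ueq} shows that $\dot u<0$ for all $t>T$. So outside $\cC$ we have $u<1$ as long as the solution exists. Put $h=y-\max(2-3v,0)$. While $h\leq0$, equation \eqref{veq} gives $v\leq\max(\lambda,\frac23)$. By Lemma \ref{basic}, it suffices to show that $h<0$ for $t>0$.

This holds for small $t>0$: either $\lambda<\frac23$ and $h(0)<0$, or $y(0)=0$ and $\dot y(0)=\frac12p(0,\lambda)<0$. We show that $\dot h<0$ at a first positive zero of $h$, which is impossible.

If $v\geq\frac23$ at that zero, then $y=\dot v=0$ and $b\dot h=p<0$. If $v<\frac23$, then $y=2-3v$, and the first line of \eqref{p} gives $p\leq y^2-u^2y$. Put $q=2+3v-u^2$. Then
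\[
q^2\leq(2+3v)^2-u^2<4-u^2+18v.
\]
By \eqref{lower}, $b^2\xi^2>2\dot b^2+2q^2\geq(\dot b+q)^2$, so $b(\xi-x_2)>q$. Hence
\[
b\dot h=p+6vy-b(\xi-x_2)y\leq y\big(q-b(\xi-x_2)\big)<0.\qedhere
\]
\end{proof}

\begin{lemma}\label{small}
If $k\leq2$, then $(\lambda,\kappa,\epsilon)\notin\cC$ and $(\lambda,\kappa,0)\in\cA$.
\end{lemma}

\begin{proof}
On $[0,T)$ put $z=b\dot u/(1-u^2)>0$. Then $z(0)=k$, and \eqref{ueq} gives
\[
b\dot z=-b(\xi-x_1)z-4u(1+mv^2)+2uz^2.
\]
We have $b(\xi-x_1)\geq2\dot b$, and $\dot b/u\to(r_2(0)+\epsilon/2)/(2k)\geq2/k$ as $t\to0$. Therefore $\limsup_{t\to0}b\dot z/u\leq2k^2-8-4m\lambda^2<0$, and $z<2$ for small $t>0$. Wherever $z\leq2$, inequality \eqref{lower} and the identity $ubx_1=u\dot b+z(1-u^2)$ give
\[
b^2\xi^2-(bx_1+2u)^2\geq2(\dot b-u)^2+4(2-z)(1-u^2)\geq0.
\]
There $b(\xi-x_1)\geq2u$, and so $b\dot z\leq-2u(2-z)(1+z)$. Thus $z$ decreases on $(0,T)$.

It follows that $\ddt\operatorname{artanh}u=z/b\leq2$, so $u$ does not reach $1$ at a finite time $T$. This excludes $\cC$. If $\epsilon=0$ and $T=\infty$, then $b=O(t)$ by \eqref{asym}. So $\dot z\leq-\delta/t$ for large $t$ and some $\delta>0$, contradicting $z>0$.
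\end{proof}

\subsection{Asymptotics}

\begin{lemma}\label{collapsed}
If $(\lambda,\kappa,0)\in\cA$, the metric is ALC for $\kappa=0$ and ACP for $\kappa>0$, with base $Q_2+(m+1)Q_3$.
\end{lemma}

\begin{proof}
For $t>T$ the function $u$ decreases. With Lemma \ref{barrier}, this gives \eqref{H} and $u_\infty<1$. Put $\widetilde W=\int_0^vp(u,s)\,ds$ and $\widetilde E=\widetilde W-vy^2$. Since $\partial_u\widetilde W\leq0$, formula \eqref{kin} with $j=1$ gives, for $t>T$,
\[
\ddt\widetilde E=\partial_u\widetilde W\,\dot u+2vy^2(\xi-2x_2+x_3)\geq2x_3(\widetilde W-\widetilde E).
\]
So $v$ converges by Lemma \ref{conv}, and we are in the second case of Lemma \ref{limit}.

It remains to bound the increasing function $a$. By \eqref{lh}, $\log a/\log b\to0$, so $b^3r_1=O(a^2/b)\to0$. The function $G=\Omega x_2/b$ has $\dot G=\Omega b^{-3}(b^2r_2-\dot b^2)$. Here $\Omega b^{-3}\geq ac^{4m}/b\to\infty$, and the last factor has a positive limit by Lemma \ref{limit}. L'H\^opital's rule gives $bx_1/x_2=\Omega x_1/G\to0$. Hence eventually $x_1\leq\dot b/b^2$, which is integrable.
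\end{proof}

\begin{lemma}\label{expand}
If $\epsilon>0$ and $(\lambda,\kappa,\epsilon)\notin\cC$, the metric is AH for $\kappa=0$ and AC for $\kappa>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{barrier}, $0\leq r_i=O(b^{-2})$. By \eqref{cons}, $\inf\xi>0$. Let $\phi$ be one of $1$, $t^{-1}$, $t^{-2}$, or $e^{-\delta t}$ with $\delta>0$ small. For any function $\psi$, l'H\^opital's rule for $\Omega\psi/(\Omega\phi)$ bounds the limit points of $\psi/\phi$ by those of $(\dot\psi+\xi\psi)/(\dot\phi+\xi\phi)$. We apply this to \eqref{sol} and \eqref{pot}.

Let $\kappa=0$. Then $\dot\xi\leq\epsilon/2-\xi^2/n$, so $\xi$ is bounded on $[1,\infty)$. Taking $\phi=1$ gives $\liminf x_2>0$, so $r_i=O(e^{-\delta t})$. Taking $\phi=e^{-\delta t}$ gives $x_i-x_2=O(e^{-\delta t})$. Now \eqref{cons} yields $x_i=\sqrt{\epsilon/(2n)}+O(e^{-\delta t})$, so the metric is AH.

Let $\kappa>0$. Since $\xi=O(t)$, taking $\psi=-\dot f$ and $\phi=t^{-1}$ gives $\liminf(-t\dot f)>0$. Hence $f\to-\infty$, and $\xi\to\infty$ by \eqref{cons}. Taking $\phi=1$ gives $x_i\to0$, so $\dot\xi\to\epsilon/2$. Taking $\phi=t^{-1}$ then gives
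\[
1\leq\liminf tx_i\leq\limsup tx_i<\infty.
\]
Thus $\xi=\epsilon t/2+O(1)$ by \eqref{sol}. Also $b^2\geq t$ eventually, so $r_i=O(1/t)$. The function $\psi=x_i-1/t$ therefore satisfies $\dot\psi+\xi\psi=O(1/t)$, and $\phi=t^{-2}$ gives $\psi=O(t^{-2})$. So $a/t$, $b/t$ and $c/t$ have finite positive limits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rest}]
Part (1) follows from Lemmas \ref{barrier}--\ref{collapsed}. For (2), take $\alpha=\alpha(\lambda)$ and
\[
\beta=\sup\{\kappa\mid(\lambda,\kappa,\epsilon)\in\cC\text{ for some }\epsilon\geq0\}.
\]
Lemma \ref{cigar} gives $\alpha\leq\beta\leq2k$. Since $\cC$ is open, neither supremum is attained. So all the parameters named in (2) lie outside $\cC$, and the metrics are complete by Lemma \ref{barrier}. If $\alpha>0$, then $(\lambda,\alpha,0)\in\cB$ by Lemma \ref{shoot}, and \eqref{asym} applies. If $\alpha=0$, then either \eqref{asym} or Lemma \ref{collapsed} applies. Part (3) is Lemma \ref{expand}.
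\end{proof}

\end{document}
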